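# Affine cellularity of Hecke algebras of $p$-adic $GL_n$ via Cauchy decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Cauchy filtration of the integral Hecke algebra of $GL_n(F)$, for a nonarchimedean local field $F$ of residue characteristic $p$. Its layers are inflations of affine $q$-Schur algebras. We deduce that the Hecke algebra is affine cellular at every principal congruence level, over $\overline{\mathbb Z}[1/p]$ and hence over every algebraically closed field of characteristic different from $p$. A reciprocity law for projective modular representations follows.

## 1. Introduction

Let $F$ be a nonarchimedean local field of residue characteristic $p$, and let $K$ be a compact open subgroup of $G=GL_n(F)$. When $K$ is an Iwahori subgroup, Koenig and Xi [KX] proved that the Hecke algebra $\mathcal H(G,K)$ is affine cellular. Over $\mathbb C$, the theory of types [BK1, BK2] reduces every block of $G$ to tensor products of such algebras. In characteristic $\ell\ne p$ this reduction fails in general, because congruences glue different Bernstein components together. Vignéras [V2] showed that the unipotent block, modulo a nilpotent ideal, is Morita equivalent to an affine $q$-Schur algebra. The latter is affine cellular by work of Cui [Cu] and Berry [Br]. These results do not describe the nilpotent ideal.

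Here we give an affine cellular structure on the whole algebra $\mathcal H_R(G,K)$ over
$$R=\overline{\mathbb Z}[1/p],$$
for every open pro-$p$ subgroup $K$ stable under transposition. There is no restriction on $n$, on $F$, or on the level, and a single cell chain serves for all $\ell\neq p$.

The model for the argument is Axtell's proof [Ax] that generalized Schur algebras are cellular. He filters a divided power $\Gamma^dJ$ by tensor products of divided powers of the layers of $J$, and refines this by the classical Cauchy filtration. In our setting, the Gelfand–Graev representation replaces $\Gamma^dJ$, parabolic induction replaces the tensor product, and supercuspidal representations replace the layers of $J$. Two other ideas are borrowed. The exterior powers in Section 3 are $p$-adic analogues of modules of Brundan, Dipper and Kleshchev [BDK]. The control of lattices by their Whittaker spaces goes back to Vignéras and to Emerton and Helm [EH].

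The first main result (Theorems 5.2 and 5.3) is a filtration of $\mathcal H_R(G,K)$ by ideals, indexed by Bernstein components $\mathfrak s$, with layers
$$U_{\mathfrak s}\otimes_{S_{\mathfrak s}}U'_{\mathfrak s}.$$
Here $S_{\mathfrak s}$ is a tensor product of affine $q$-Schur algebras, and $U_{\mathfrak s},U'_{\mathfrak s}$ are projective $S_{\mathfrak s}$-modules. The main step is to compute exactly the congruence between each component and those below it. The local Langlands correspondence in families gives one bound, the Plancherel formula gives the other, and a cyclotomic identity shows that they agree.

The second main result (Theorem 6.4) refines this filtration to an affine cell chain. The cells are indexed by multipartitions, and the cell algebras are tensor products of divided powers of $R[t^{\pm1}]$. Example 6.5 lists the cells for $GL_2(F)$ in depth zero. Corollary 6.6 shows that finitely generated projective modular representations have cell filtrations satisfying Brauer reciprocity.

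## 2. Preliminaries

### 2.1. Lattices

The ring $R$ is a Bézout domain with fraction field $\overline{\mathbb Q}\subset\mathbb C$. Thus torsion-free $R$-modules are flat, and each localization $R_{\mathfrak m}$ is a valuation ring. The letter $\mathfrak m$ always denotes a maximal ideal of $R$. We write $X_{\mathbb Q}=X\otimes\mathbb Q$, and $a\sim b$ if $a\in R^\times b$.

An element $x$ of a torsion-free module $X$ is *primitive* if $x\notin\mathfrak mX$ for all $\mathfrak m$. If $X$ is free, every nonzero element of $X_{\mathbb Q}$ is a scalar multiple of a primitive element. We shall often use the implication
$$x\in X\setminus\mathfrak mX,\quad a\in\overline{\mathbb Q},\quad ax\in X\quad\Longrightarrow\quad a\in R_{\mathfrak m}.\tag{2.1}$$

By a *Laurent ring* we mean a ring $R[x_1,\dots,x_a,y_1^{\pm1},\dots,y_b^{\pm1}]$. An example is
$$\Gamma^mR[t^{\pm1}]=R[t_1^{\pm1},\dots,t_m^{\pm1}]^{\mathfrak S_m}.$$
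Finitely generated projective modules over a Laurent ring are free. Indeed, they descend to a Dedekind coefficient ring, and are extended from that ring by [Sw]. The same holds with a field in place of $R$.

Suppose that $X$ is torsion-free and that $X_{\mathbb Q}=\bigoplus X^{\mathfrak s}$ is a finite grading by a totally ordered, cancellative, commutative monoid. Put
$$X_{\le\mathfrak s}=X\cap\bigoplus_{\mathfrak t\le\mathfrak s}X^{\mathfrak t},\qquad X_{[\mathfrak s]}=X_{\le\mathfrak s}/X_{<\mathfrak s}\subset X^{\mathfrak s}.$$
These constructions commute with exact functors that commute with $-\otimes\mathbb Q$.

**Lemma 2.1.** *We have $(X\otimes Y)_{[\mathfrak s]}=\bigoplus_{\mathfrak a+\mathfrak b=\mathfrak s}X_{[\mathfrak a]}\otimes Y_{[\mathfrak b]}$.*

*Proof.* Filter $X\otimes Y$ by $\mathcal F_{\mathfrak s}=\sum_{\mathfrak a+\mathfrak b\le\mathfrak s}X_{\le\mathfrak a}\otimes Y_{\le\mathfrak b}$. The direct sum in the statement surjects onto $\mathcal F_{\mathfrak s}/\mathcal F_{<\mathfrak s}$. By flatness, the composite map to $(X\otimes Y)^{\mathfrak s}$ is injective. So the surjection is an isomorphism and all layers are torsion-free. Hence $\mathcal F_{\mathfrak s}=(X\otimes Y)_{\le\mathfrak s}$. ∎

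### 2.2. Smooth representations

Let $\mathfrak o$ be the ring of integers of $F$, with uniformizer $\varpi$ and residue field of order $q$. Put $G_n=GL_n(F)$, and $G_\nu=\prod G_{\nu_i}$ for a composition $\nu$ of $n$. Haar measures give volume in $p^{\mathbb Z}$ to open pro-$p$ subgroups. Normalized parabolic induction is written $i_\nu$ or $\times$. The Jacquet functors for the standard parabolic and its opposite are $r_\nu$ and $\bar r_\nu$.

Fix $\delta\ge0$. We work with smooth $RG_\nu$-modules of depth at most $\delta$. They form a direct factor of the smooth category, preserved by the parabolic functors. Every finitely generated module lies in this factor once $\delta$ is large [Da, Appendix].

Let $V$ be the functor of coinvariants for a nondegenerate character of the upper unitriangular group. We use the following results.

* **(A)** The functor $i_\nu$ is right adjoint to $r_\nu$ and left adjoint to $\bar r_\nu$ [Da]. In particular, $i_\nu$ and $r_\nu$ preserve finitely generated projectives.
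* **(B)** The functor $V$ is exact, commutes with base change and external tensor products, and satisfies $Vi_\nu\cong V$. It is nonzero on every nonzero module whose proper Jacquet modules vanish [BZ], [V1, III.1].
* **(C)** The depth $\le\delta$ part of the Gelfand–Graev representation over $R$ is finitely generated projective (Hansen; see [DHKM, §5]).

Since $V$ is given by tensoring with a Gelfand–Graev representation, dualizing (C) gives a finitely generated projective $W_n$ with $V=\operatorname{Hom}(W_n,-)$. Put
$$E_n=\operatorname{End}(W_n)=VW_n,\qquad W_\nu=\boxtimes_iW_{\nu_i},\qquad E_\nu=\bigotimes_iE_{\nu_i},\qquad P_\nu=i_\nu W_\nu .$$

**Lemma 2.2.** *The $P_\nu$ form a family of finitely generated projective generators. We have $r_\nu W_n\cong W_\nu$. The right $E_\nu$-module $\operatorname{Hom}(P_\nu,W_n)$ is free on one element $\nabla_\nu$.*

*Proof.* By (A), $\operatorname{Hom}(P_\nu,X)=V\bar r_\nu X$. If $X\neq0$, this is nonzero by (B) when $\nu$ is a finest composition with $\bar r_\nu X\ne0$. Frobenius reciprocity and (B) show that $r_\nu W_n$ represents $V$. The same holds for $\bar r_\nu W_n$, since a block permutation makes the opposite parabolic standard. Thus $\operatorname{Hom}(P_\nu,W_n)\cong\operatorname{End}(W_\nu)=E_\nu$. ∎

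### 2.3. Supercuspidal representations

Let $\mathcal I$ be the set of inertial classes of irreducible supercuspidal $\overline{\mathbb Q}$-representations of all the groups $G_d$. For $\rho\in\mathcal I$, let $d_\rho$ be the corresponding $d$. Let $f_\rho$ be the number of unramified characters fixing a representative of $\rho$, and put $Q_\rho=q^{f_\rho}$.

By [BK1, §6], $\rho$ contains a maximal simple type $(J,\lambda)$ with multiplicity one. It is compactly induced from an extension $\tilde\lambda$ of $\lambda$ to a group $\tilde J$ with $\tilde J/J\cong\mathbb Z$. We choose the representative so that $\tilde\lambda$ has finite image. Choose a stable free lattice $\tilde\lambda_R$ and set
$$\Pi_\rho=\operatorname{c-Ind}_{\tilde J}^{G_{d_\rho}}\bigl(\tilde\lambda_R\otimes R[\tilde J/J]\bigr),\qquad R[\tilde J/J]=R[t^{\pm1}].$$
The fibre at $t=x^{f_\rho}$ is $\rho\otimes x^{\operatorname{val}\det}$. By the Mackey formula, $\Pi_\rho^K$ is free of finite rank over $R[t^{\pm1}]$ for every open pro-$p$ subgroup $K$.

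The group $J$ is an extension of some $GL_a(\mathbb F_{q'})$, with $q'^a=Q_\rho$, by a pro-$p$ group. Also $\dim\lambda$ is a power of $p$ times $\prod_{i=1}^{a-1}(q'^i-1)$. Hence
$$\operatorname{vol}(J)/\dim\lambda\sim Q_\rho-1.\tag{2.2}$$

From the modular theory we need the following [V1, III.1], [MS].

* **(D)** The reduction of $\rho$ modulo any $\mathfrak m$ is irreducible and cuspidal. Over an algebraically closed field of characteristic $\ne p$, a product $\pi_1\times\dots\times\pi_k$ of irreducible cuspidal representations is irreducible if $\pi_i\not\cong\pi_j|\det|^a$ for all $i\ne j$ and $a\in\mathbb Z$.

### 2.4. Bernstein components

The Bernstein components of $G_n$ are the sums $\mathfrak s=\sum m_\rho\rho$ in $\mathbb N[\mathcal I]$ with $\sum m_\rho d_\rho=n$. We consider only the finitely many of depth at most $\delta$. Each torsion-free representation $X$ has a Bernstein decomposition $X_{\mathbb Q}=\bigoplus X^{\mathfrak s}$.

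Fix a total order on $\mathcal I$ such that $d_{\rho'}<d_\rho$ implies $\rho'<\rho$. Write $\mathfrak t<\mathfrak s$ if, at the least $\rho$ where their multiplicities differ, that of $\mathfrak t$ is smaller. This order is compatible with addition, so the notation of §2.1 applies.

Write $\mathfrak s=\rho_1+\dots+\rho_k$ with equal terms adjacent, and put
$$\Pi=\Pi_{\rho_1}\times\dots\times\Pi_{\rho_k},\qquad D=R[t_1^{\pm1},\dots,t_k^{\pm1}],\qquad R[\mathfrak s]=D^{\prod\mathfrak S_{m_\rho}}.$$

Let $H=H_{\mathfrak s}$ be the tensor product of the affine Hecke algebras of $GL_{m_\rho}$ over $R$, with parameters $Q_\rho$. It is generated by $D$ and by elements $T_i$ for those $i$ with $\rho_i=\rho_{i+1}$. The relations are the braid relations and, with $Q=Q_{\rho_i}$ and $f\in D$,
$$(T_i-Q)(T_i+1)=0,\qquad T_if-s_i(f)T_i=(Q-1)t_{i+1}\frac{f-s_i(f)}{t_{i+1}-t_i}.\tag{2.3}$$

The theory in characteristic zero [Be, BK1, BK2, He] gives the following, after replacing the variables $t$ by their inverses if necessary.

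* **(E)** The module $\Pi_{\mathbb Q}$ is a progenerator of the block $\mathfrak s$, and $\operatorname{End}(\Pi_{\mathbb Q})=H_{\mathbb Q}$. The centre of the block is $R[\mathfrak s]_{\mathbb Q}$. Each $T_i$ is induced from a fixed endomorphism of $(\Pi_\rho\times\Pi_\rho)_{\mathbb Q}$, where $\rho=\rho_i$.

## 3. Affine $q$-Schur Algebras and Schur–Weyl Duality

Fix $\mathfrak s$. In this section we make the action of $H$ on $\Pi$ integral and use it to construct exterior powers.

### 3.1. Whittaker spaces of lattices

For a finitely generated projective $P$, the $D$-module $\operatorname{Hom}(P,\Pi)$ is free of finite rank, by (A) and §2.3. Its formation commutes with base change. By (B) and uniqueness of Whittaker models, $V\Pi$ has rank one.

**Lemma 3.1.**

1. *If $X\subset\Pi_{\mathbb Q}$ is an $RG_n$-submodule with $VX\subset V\Pi$, then $X\subset\Pi$.*
2. *Let $\iota:W_n\to\Pi$ generate $V\Pi$ over $D$, and let $P$ be finitely generated projective. For each $\mathfrak m$ there is $b\in D\setminus\mathfrak mD$ such that*
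$$b\operatorname{Hom}(P,\Pi)\subset D\cdot\iota\operatorname{Hom}(P,W_n).$$

*Proof.* Let $\kappa$ be an algebraic closure of the fraction field of $D/\mathfrak mD$. Then $\Pi_\kappa=\Pi\otimes_D\kappa$ is a product of irreducible cuspidal representations. Their central characters take algebraically independent values at $\varpi$, so $\Pi_\kappa$ is irreducible by (D).

(1) Write a nonzero $x\in X$ as $ay$, with $y\in\Pi$ primitive, and let $Y\subset\Pi$ be the submodule generated by $y$. Since $\Pi/\mathfrak m\Pi$ embeds in $\Pi_\kappa$, the image of $Y$ spans $\Pi_\kappa$. Hence $VY\not\subset\mathfrak mV\Pi$. But $aVY\subset VX\subset V\Pi$, so $a\in R_{\mathfrak m}$ by (2.1). This holds for every $\mathfrak m$.

(2) The map $W_n\otimes_R\kappa\to\Pi_\kappa$ is nonzero, hence surjective. Therefore the cokernel of $D\otimes\operatorname{Hom}(P,W_n)\to\operatorname{Hom}(P,\Pi)$ has zero fibre at the prime $\mathfrak mD$. It is finitely generated, so Nakayama's lemma gives $b$. ∎

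### 3.2. The polynomial representation

The rational form of the first assertion below is due to Chan and Savin [CS].

**Lemma 3.2.** *The generators in* (E) *can be chosen so that $V\Pi=Dv$ with $T_iv=Q_{\rho_i}v$ for all $i$. Moreover, $\operatorname{End}(\Pi)=H$.*

*Proof.* Put $\phi_i=(t_{i+1}-t_i)T_i-(Q-1)t_{i+1}$. Relations (2.3) give
$$\phi_if=s_i(f)\phi_i,\qquad \phi_i^2=(t_{i+1}-Qt_i)(t_i-Qt_{i+1}).$$
Choose a generator $v$ of $V\Pi$ and write $\phi_iv=h_iv$. Then $h_is_i(h_i)=\phi_i^2$. By unique factorization in $D_{\mathbb Q}$, $h_i$ is one of the two displayed factors times $\pm(t_i/t_{i+1})^{a_i}$.

Multiplying $v$ by a monomial makes every $a_i$ zero. Setting $t_i=t_{i+1}$ shows that the sign is $+$. Thus $T_iv$ equals $Qv$ or $-v$, and which case occurs is determined by $\Pi_\rho\times\Pi_\rho$. In the second case, apply the automorphism $T_i\mapsto Q-1-T_i$, $t_j\mapsto t_j^{-1}$ of the corresponding factor of $H$. We then have
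$$(T_i-Q)fv=(Qt_i-t_{i+1})\frac{f-s_i(f)}{t_{i+1}-t_i}\,v.\tag{3.1}$$
So $H$ preserves $V\Pi$, and hence preserves $\Pi$ by Lemma 3.1(1).

The action (3.1) remains faithful modulo each $\mathfrak m$. Indeed, $T_w$ acts as a nonzero rational function times $w$, plus a combination of shorter permutations. By (2.1), an element of $H_{\mathbb Q}$ preserving $Dv$ therefore lies in $H$. ∎

### 3.3. Exterior powers

Let $\boldsymbol\mu=(\mu^\rho)$ be a tuple of compositions of the integers $m_\rho$, with positive parts. Let $\mathfrak S_{\boldsymbol\mu}$ be its Young subgroup and $x_{\boldsymbol\mu}=\sum_{w\in\mathfrak S_{\boldsymbol\mu}}T_w$. Define
$$\Lambda^{\boldsymbol\mu}=\{y\in\Pi: T_iy=Q_{\rho_i}y\text{ for all }s_i\in\mathfrak S_{\boldsymbol\mu}\}=\Pi\cap x_{\boldsymbol\mu}\Pi_{\mathbb Q}.$$
Write $\Lambda_{\mathfrak s}$ for this module when each $\mu^\rho$ has a single part. Since induction is exact, $\Lambda^{\boldsymbol\mu}$ is the product of the modules $\Lambda_{\mu_i^\rho\rho}$. Set
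$$\mathbf\Lambda_{\mathfrak s}=\bigoplus_{\boldsymbol\mu}\Lambda^{\boldsymbol\mu},\qquad S_{\mathfrak s}=\operatorname{End}_H\Bigl(\bigoplus_{\boldsymbol\mu}x_{\boldsymbol\mu}H\Bigr).$$
Thus $S_{\mathfrak s}=\bigotimes_\rho S_{m_\rho\rho}$, where $S_{m\rho}$ is the affine $q$-Schur algebra of degree $m$ with parameter $Q_\rho$.

**Proposition 3.3.**

1. *We have $\operatorname{End}(\mathbf\Lambda_{\mathfrak s})\cong S_{\mathfrak s}$.*
2. *We have $V\Lambda_{\mathfrak s}=R[\mathfrak s]v$. The map $\iota_{\mathfrak s}:W_n\to\Lambda_{\mathfrak s}$ given by $v$ induces an isomorphism $W_n^{\mathfrak s}\cong(\Lambda_{\mathfrak s})_{\mathbb Q}$.*
3. *If $\rho\ne\rho'$, then $\Lambda_{a\rho}\times\Lambda_{b\rho'}\cong\Lambda_{b\rho'}\times\Lambda_{a\rho}$.*

*Proof.* (1) By (E), sending $f$ to $fx_{\boldsymbol\mu}$ identifies $\operatorname{Hom}(\Lambda^{\boldsymbol\mu}_{\mathbb Q},\Lambda^{\boldsymbol\nu}_{\mathbb Q})$ with $x_{\boldsymbol\nu}H_{\mathbb Q}\cap H_{\mathbb Q}x_{\boldsymbol\mu}$. This proves the rational statement.

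The corresponding part of $S_{\mathfrak s}$ is $x_{\boldsymbol\nu}H\cap Hx_{\boldsymbol\mu}$, which is saturated in $H$. If $f$ preserves the lattices, then $fx_{\boldsymbol\mu}\in\operatorname{End}(\Pi)=H$. Conversely, if $fx_{\boldsymbol\mu}=hx_{\boldsymbol\mu}$ with $h\in H$, then $f$ is a restriction of $h$ and preserves the lattices.

(2) The first claim follows from (3.1). Let $e\in H_{\mathbb Q}$ be the idempotent multiple of $x_{\boldsymbol\mu}$, for the tuple $\boldsymbol\mu$ defining $\Lambda_{\mathfrak s}$. Applying $\operatorname{Hom}(-,\Pi_{\mathbb Q})$ to $\iota_{\mathfrak s}$ gives the isomorphism $H_{\mathbb Q}e\to D_{\mathbb Q}v$, $e\mapsto v$. This functor is fully faithful on the finitely generated projectives of the block.

(3) Put $\mathfrak s=a\rho+b\rho'$. By (2) and Lemma 3.1(1), either product is isomorphic to the largest submodule $X\subset W_n^{\mathfrak s}$ with $VX\subset R[\mathfrak s]\cdot\mathrm{id}$. ∎

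We identify $W_n^{\mathfrak s}$ with $(\Lambda_{\mathfrak s})_{\mathbb Q}$, so that $\iota_{\mathfrak s}$ is the Bernstein projection. By (2), $(E_n)_{\mathbb Q}=\prod R[\mathfrak s]_{\mathbb Q}$ is the rational Bernstein centre. The components of an element $z$ are written $z(\mathfrak s)$.

## 4. Congruences Between Bernstein Components

### 4.1. Central elements

We recall the Clifford theory of the Weil group $\mathcal W$ of $F$ [BH, §1]. Let $\mathcal P$ be the wild inertia group, and let $\theta$ run over representatives of the $\mathcal W$-orbits of irreducible smooth representations of $\mathcal P$. The stabilizer $\mathcal W_\theta$ is the Weil group of a tame extension of $F$, whose residue field has order $q_\theta$, say. The representation $\theta$ has an extension $\tilde\theta$ to $\mathcal W_\theta$ with finite image. For a representation $\varphi$ of $\mathcal W$, put
$$\varphi_\theta=\operatorname{Hom}_{\mathcal P}(\tilde\theta,\varphi).$$
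This gives a bijection from the irreducible representations of $\mathcal W$ containing $\theta$ to those of $\mathcal W_\theta/\mathcal P$.

Fix a tame inertia generator $\sigma$ and a Frobenius element $\Phi$ in $\mathcal W_\theta/\mathcal P$. By the local Langlands correspondence, the classes $\rho\in\mathcal I$ correspond to the pairs $(\theta_\rho,O_\rho)$, where $O_\rho$ is an orbit of $\xi\mapsto\xi^{q_\theta}$ on the roots of unity of order prime to $p$.

Let $\varphi$ be the parameter of the fibre of $\Pi_\rho$ at $t$, and put $h=|O_\rho|$. Then
$$\det(X-\sigma\mid\varphi_\theta)=\prod_{\xi\in O_\rho}(X-\xi),\qquad \det(X-\Phi\mid\varphi_\theta)=X^h-\zeta t^{\pm1},\tag{4.1}$$
for a fixed root of unity $\zeta$ and a fixed sign. Counting unramified self-twists gives $Q_\rho=q_\theta^h$. For fixed $\theta$, the integer $d_\rho$ is proportional to $h$.

Choose $\xi_\rho\in O_\rho$ for each $\rho$, and define nonzero elements of $R$ by
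$$c_\rho=\prod_{\substack{\rho'<\rho\\ \theta_{\rho'}=\theta_\rho}}\ \prod_{\xi\in O_\rho}(\xi-\xi_{\rho'}),\qquad c_{\mathfrak s}=\prod_\rho c_\rho^{m_\rho}.$$

Let $Z_n$ be the centre of our category of $RG_n$-modules. We use the local Langlands correspondence in families, due to Helm and Moss [HM]; see [FS, §IX.7] for arbitrary $F$.

* **(F)** Let $\ell\ne p$. Every invariant regular function on the scheme of $n$-dimensional Langlands parameters over $\overline{\mathbb Z}_\ell$ defines an element of the Bernstein centre of $G_n$ over $\overline{\mathbb Z}_\ell$. This element acts on an irreducible $\overline{\mathbb Q}_\ell$-representation by the value of the function at its semisimple parameter.

**Lemma 4.1.** *Let $n=md_\rho$.*

1. *The image of $Z_n$ in $R[m\rho]_{\mathbb Q}$ contains $R[m\rho]$.*
2. *There is $z\in Z_n$ with $z(m\rho)=c_\rho^m$ and $z(\mathfrak t)=0$ for all $\mathfrak t>m\rho$.*

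*Proof.* Put $\theta=\theta_\rho$. Since $p$ is invertible, $\varphi_\theta$ is a vector bundle on the scheme of parameters. The coefficients of $\det(X-w\mid\varphi_\theta)$, for $w\in\mathcal W_\theta$, are therefore invariant regular functions. So is the characteristic function $1_\theta$ of the locus where $\varphi|_{\mathcal P}$ contains only conjugates of $\theta$. By (F), the corresponding elements of the rational centre are integral at every $\mathfrak m$. Hence they lie in $Z_n$.

Taking $w=\Phi^{\pm1}$ and using (4.1) proves (1). For (2), take
$$z=1_\theta\prod_{\rho'<\rho,\ \theta_{\rho'}=\theta}\det(\sigma-\xi_{\rho'}\mid\varphi_\theta).$$
If $z(\mathfrak t)\ne0$, then $\mathfrak t$ contains no $\rho'<\rho$. It contains $\rho$ at most $m$ times, with equality only if $\mathfrak t=m\rho$. So $\mathfrak t\le m\rho$. ∎

### 4.2. A cyclotomic identity

**Lemma 4.2.** *Let $y>1$ be a power of $p$, and consider the orbits of $\eta\mapsto\eta^y$ on the roots of unity of order prime to $p$. Choose an element $\eta_{O'}$ in each orbit $O'$. If $O$ is an orbit of size $h$, then*
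$$\prod_{O'\ne O,\ |O'|\le h}\ \prod_{\zeta\in O}(\zeta-\eta_{O'})\sim y^h-1.$$

*Proof.* For a root of unity $\alpha\neq1$, the element $1-\alpha$ depends up to a unit only on the order of $\alpha$. It is a unit unless that order is a prime power.

If $\zeta/\eta$ has prime power order, then one of the orders of $\zeta$ and $\eta$ divides the other. The same then holds for their orbit sizes. So only the orbits $O'$ contained in $C=\{\eta:\eta^{y^h-1}=1\}$ contribute to the product.

Fix $\xi\in O$. For $\eta\in C\setminus O$ we have $\xi^{y^i}-\eta\sim\xi-\eta^{y^{h-i}}$. Thus $O'$ contributes $\prod_{\eta\in O'}(\xi-\eta)^{h/|O'|}$. Up to a unit, the whole product is
$$\prod_{i=0}^{h-1}\ \prod_{\eta\in C\setminus O,\ \eta^{y^i}=\eta}(\xi-\eta).$$
For $0<i<h$, put $g=\gcd(i,h)$. The inner product then runs over all $(y^g-1)$-th roots of unity, so it equals $\xi^{y^g-1}-1$. Since $\gcd(y^i-1,y^h-1)=y^g-1$, the elements $\xi^{y^g-1}$ and $\xi^{y^i-1}$ have the same order. The inner product is therefore a unit times $\xi-\xi^{y^i}$.

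Together with the term $i=0$, we obtain $\prod_{\eta\in C\setminus\{\xi\}}(\xi-\eta)=(y^h-1)\xi^{-1}$. ∎

### 4.3. Divisibility of leading terms

**Proposition 4.3.** *We have $(E_n)_{[\mathfrak s]}\subset c_{\mathfrak s}R[\mathfrak s]$.*

*Proof.* We begin with $\mathfrak s=\rho$ and $n=d_\rho$.

Suppose first that $z\in E_n$ is supported on $\rho$ alone. Realize $W_n$ as a summand of $R[G_n/K]^N$ for an open pro-$p$ subgroup $K$. Then $z$ is given by a matrix of $R$-valued functions in the Hecke algebra. Let $f$ be the sum of its diagonal entries. The function $f$ belongs to the block $\rho$. Its trace on $\Pi_\rho$ over $R[t^{\pm1}]$ equals the trace of $z$ on $\operatorname{Hom}(W_n,\Pi_\rho)$, which is $z(\rho)$.

By the Plancherel formula, $f(1)$ is a fixed multiple of the constant term of this trace. Evaluating on the idempotent of the type $(J,\lambda)$ shows that the multiple is $\dim\lambda/\operatorname{vol}(J)$. Since $f(1)\in R$, the constant term of $z(\rho)$ is divisible by $Q_\rho-1$, by (2.2). Lemma 4.1(1) allows us to multiply $z(\rho)$ by any power of $t$. Hence
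$$z(\rho)\in(Q_\rho-1)R[t^{\pm1}].\tag{4.2}$$

Now let $z\in(E_n)_{\le\rho}$. Every component of $G_n$ that is at most $\rho$ in the order on components is a single class $\rho'$, with $d_{\rho'}=d_\rho$ and $\rho'\ge\rho$ in $\mathcal I$. Put $\theta=\theta_\rho$ and multiply $z$ by
$$1_\theta\prod_{\rho'}\det(\sigma-\xi_{\rho'}\mid\varphi_\theta),$$
where $\rho'$ runs over the classes following $\rho$ in $\mathcal I$ with $d_{\rho'}=d_\rho$ and $\theta_{\rho'}=\theta$. The result is supported on $\rho$. The multiplier takes a constant value $c'$ on $\rho$, and $c_\rho c'\sim Q_\rho-1$ by Lemma 4.2. So (4.2) gives $z(\rho)\in c_\rho R[t^{\pm1}]$.

Finally, let $\mathfrak s=\rho_1+\dots+\rho_k$ and $z\in(E_n)_{\le\mathfrak s}$. Put $\nu=(d_{\rho_1},\dots,d_{\rho_k})$. By Lemma 2.2, $r_\nu(z)$ is an element of $(E_\nu)_{\le\mathfrak s}$. Its $(\rho_1,\dots,\rho_k)$-component is $z(\mathfrak s)$, as one sees from its action on
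$$\operatorname{Hom}(r_\nu W_n,\boxtimes_i\Pi_{\rho_i})=V\Pi.$$
Lemma 2.1 and the case already treated give $z(\mathfrak s)\in c_{\mathfrak s}D$. Since $z(\mathfrak s)$ is symmetric, it lies in $c_{\mathfrak s}R[\mathfrak s]$. ∎

## 5. Cauchy Decompositions

### 5.1. Generation of exterior powers

**Proposition 5.1.** *If $\mathfrak s=m\rho$, then $\iota=\iota_{\mathfrak s}:W_n\to\Lambda_{\mathfrak s}$ is surjective.*

*Proof.* By Lemma 2.2, it suffices to lift every nonzero $f:P_\nu\to\Lambda_{\mathfrak s}$ to $W_n$. Such a map exists only if $\nu=d_\rho\mu$ for a composition $\mu$ of $m$.

The only factor of $(E_\nu)_{\mathbb Q}$ lying over $\mathfrak s$ is $D_{\mathbb Q}^{\mathfrak S_\mu}$. Thus $f=\iota\nabla_\nu a$ for some $a$ in this factor. By Lemma 4.1(1), every element of $D^{\mathfrak S_\mu}$ lifts to $E_\nu$. It remains to show that $a$ is integral. By (2.1), it is enough to prove that $\iota\nabla_\nu a_0$ is primitive in $M=\operatorname{Hom}(P_\nu,\Pi)$ whenever $a_0\in D^{\mathfrak S_\mu}$ is primitive.

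Suppose that $\iota\nabla_\nu a_0\in\mathfrak mM$. The norm $a_1=\prod_{w\in\mathfrak S_m}w(a_0)$ is a multiple of $a_0$ in $D^{\mathfrak S_\mu}$. It lies in the centre of the block, so
$$a_1\iota\nabla_\nu=\iota\nabla_\nu a_1\in\mathfrak mM.$$
Now $a_1\notin\mathfrak mD$, and $M$ is a nonzero free $D$-module. Hence $\iota\nabla_\nu\in\mathfrak mM$. It follows that $\iota\operatorname{Hom}(P_\nu,W_n)=\iota\nabla_\nu E_\nu$ lies in $\mathfrak mM$. This contradicts Lemma 3.1(2). ∎

### 5.2. The Gelfand–Graev representation

**Theorem 5.2 (Cauchy decomposition).** *For every component $\mathfrak s=\sum m_\rho\rho$ of $G_n$,*
$$(W_n)_{[\mathfrak s]}=c_{\mathfrak s}\Lambda_{\mathfrak s}.$$
*For every finitely generated projective $P$, the layer $P_{[\mathfrak s]}$ is a summand of a finite direct sum of copies of $\mathbf\Lambda_{\mathfrak s}$.*

*Proof.* Exactness of $V$ gives $V((W_n)_{[\mathfrak s]})=(E_n)_{[\mathfrak s]}$. So Proposition 4.3 and Lemma 3.1(1) show that $(W_n)_{[\mathfrak s]}\subset c_{\mathfrak s}\Lambda_{\mathfrak s}$.

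If $\mathfrak s=m\rho$, apply the element of Lemma 4.1(2) to $W_n$. Proposition 5.1 then gives the reverse inclusion.

In general, put $\nu=(m_\rho d_\rho)_\rho$. The product of the modules $W_{m_\rho d_\rho}^{m_\rho\rho}$ is a summand $Y=(\Lambda_{\mathfrak s})_{\mathbb Q}$ of $(P_\nu)_{\mathbb Q}$. The algebra $E_\nu$ preserves $Y$ and acts on it through $R[\mathfrak s]_{\mathbb Q}$. By the previous case and Lemma 2.1, $(P_\nu)_{[\mathfrak s]}$ contains the lattice $c_{\mathfrak s}\Lambda_{\mathfrak s}\subset Y$.

The restriction of $\iota_{\mathfrak s}\nabla_\nu$ to $Y$ is multiplication by some $u\in R[\mathfrak s]_{\mathbb Q}$. Since $\nabla_\nu$ respects the filtrations,
$$uc_{\mathfrak s}\Lambda_{\mathfrak s}\subset(W_n)_{[\mathfrak s]}\subset c_{\mathfrak s}\Lambda_{\mathfrak s}.\tag{5.1}$$
In particular, $u\in R[\mathfrak s]$. We show that $u$ is a unit.

Let $\pi:P_\nu\to\Lambda_{\mathfrak s}\subset\Pi$ be the product of the maps $\iota_{m_\rho\rho}$. It restricts to the identity on $Y$. By Lemma 2.2, $\pi\in\iota_{\mathfrak s}\nabla_\nu(E_\nu)_{\mathbb Q}$. So $u$ is invertible in $R[\mathfrak s]_{\mathbb Q}$, and is therefore a scalar times a monomial.

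For each $\mathfrak m$, Lemma 3.1(2) gives $b\notin\mathfrak mD$ with $b\pi\in D\cdot\iota_{\mathfrak s}\nabla_\nu E_\nu$. Restricting to $Y$ gives $b\in uD$. Thus the scalar lies in no $\mathfrak m$, and $u$ is a unit. Both inclusions in (5.1) are now equalities.

For the last assertion, we may assume that $P=P_\nu$, where $\nu$ is any composition of $n$. Lemma 2.1 gives
$$(P_\nu)_{[\mathfrak s]}\cong\bigoplus\Lambda_{\mathfrak s_1}\times\dots\times\Lambda_{\mathfrak s_l},$$
summed over the components $\mathfrak s_i$ of $G_{\nu_i}$ with $\sum\mathfrak s_i=\mathfrak s$. By Proposition 3.3(3), each summand is isomorphic to some $\Lambda^{\boldsymbol\mu}$. ∎

### 5.3. Bimodule filtrations

Let $K\subset G_n$ be an open pro-$p$ subgroup. Put $P=R[G_n/K]$ and $A=\mathcal H_R(G_n,K)=P^K$, and choose $\delta$ so that $P$ has depth at most $\delta$. The submodules $A_{\le\mathfrak s}$ are two-sided ideals.

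Using the standard anti-involution of $S_{\mathfrak s}$, we let it act on $\mathbf\Lambda_{\mathfrak s}$ from the right. Define
$$U_{\mathfrak s}=\mathbf\Lambda_{\mathfrak s}^K,\qquad U'_{\mathfrak s}=\operatorname{Hom}(\mathbf\Lambda_{\mathfrak s},P_{[\mathfrak s]}).$$

**Theorem 5.3.** *The modules $U_{\mathfrak s}$ and $U'_{\mathfrak s}$ are finitely generated projective over $S_{\mathfrak s}$. Evaluation gives bimodule isomorphisms*
$$P_{[\mathfrak s]}\cong\mathbf\Lambda_{\mathfrak s}\otimes_{S_{\mathfrak s}}U'_{\mathfrak s},\qquad A_{[\mathfrak s]}\cong U_{\mathfrak s}\otimes_{S_{\mathfrak s}}U'_{\mathfrak s}.$$

*Proof.* Theorem 5.2 and Proposition 3.3(1) give the first isomorphism and the assertion about $U'_{\mathfrak s}$. Taking $K$-invariants gives the second isomorphism.

With $\nu=(m_\rho d_\rho)_\rho$, we have
$$U_{\mathfrak s}=\operatorname{Hom}(r_\nu P,\boxtimes_\rho\mathbf\Lambda_{m_\rho\rho}),$$
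and $r_\nu P$ is finitely generated projective. By Lemma 2.2, it therefore suffices to show that each $\operatorname{Hom}(P_\alpha,\mathbf\Lambda_{m\rho})$ is finitely generated projective over $S_{m\rho}$.

This module is zero unless $\alpha=d_\rho\mu$. In that case, Proposition 5.1 shows that the image of $P_\alpha$ in $P_\alpha^{m\rho}$ is $\Lambda^\mu$. The module is then $\operatorname{Hom}(\Lambda^\mu,\mathbf\Lambda_{m\rho})$, which is a summand of $S_{m\rho}$. ∎

## 6. Affine Cellular Algebras

### 6.1. Definition of affine cellular algebras

We use the definition of [KX], in the special case where the involutions on the cell algebras are trivial.

**Definition 6.1.** Let $A$ be an algebra over a commutative ring $\Bbbk$, with an anti-involution $\tau$. A $\tau$-stable ideal $I$ is an *affine cell ideal* if there is a bimodule isomorphism
$$I\cong\Delta\otimes_B\Delta^\tau$$
under which $\tau$ exchanges the factors. Here $B$ is a finitely generated commutative $\Bbbk$-algebra, $\Delta$ is an $(A,B)$-bimodule that is free of finite rank over $B$, and $\Delta^\tau$ is $\Delta$ with $A$ acting on the right through $\tau$.

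The algebra $A$ is *affine cellular* if it is a finite direct sum of $\tau$-stable $\Bbbk$-submodules whose partial sums $J_j$ are ideals, with each $J_j/J_{j-1}$ an affine cell ideal of $A/J_{j-1}$.

For a partition $\lambda$ with $m_i(\lambda)$ parts equal to $i$, put
$$B_\lambda=\bigotimes_i\Gamma^{m_i(\lambda)}R[t^{\pm1}].$$
This is the representation ring of $\prod_iGL_{m_i(\lambda)}$ with coefficients in $R$. We need the following part of the affine cellularity of affine $q$-Schur algebras.

**Proposition 6.2** ([Cu], [Br, §6]). *The algebra $S_{m\rho}$ has a chain of ideals whose layers are bimodules $C_\lambda\otimes_{B_\lambda}C'_\lambda$, one for each partition $\lambda$ of $m$. Here $C_\lambda$ is an $(S_{m\rho},B_\lambda)$-bimodule, $C'_\lambda$ is a $(B_\lambda,S_{m\rho})$-bimodule, and both are free of finite rank over $B_\lambda$. The ideals become idempotent after tensoring with $\mathbb Q$.*

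Taking tensor products in lexicographic order gives the same statement for $S_{\mathfrak s}$. The layers are indexed by the multipartitions $\boldsymbol\lambda=(\lambda^\rho)$ with $|\lambda^\rho|=m_\rho$, and $B_{\boldsymbol\lambda}=\bigotimes_\rho B_{\lambda^\rho}$. We define the *cell representations* of $G_n$ by
$$\mathbf\Delta_{\boldsymbol\lambda}=\mathbf\Lambda_{\mathfrak s}\otimes_{S_{\mathfrak s}}C_{\boldsymbol\lambda}.$$

### 6.2. Compatibility with an involution

The filtrations above were constructed without reference to an involution. The next lemma recovers the required compatibility from characteristic zero.

**Lemma 6.3.** *Let $A$ be an $R$-algebra with anti-involution $\tau$. Suppose that each finite-dimensional simple $A_{\mathbb Q}$-module has a nondegenerate symmetric form whose adjoint involution is induced by $\tau$. Let $I\ne0$ be a $\tau$-stable ideal such that $I_{\mathbb Q}$ is idempotent. Suppose that $I\cong\Delta\otimes_B\Delta'$ as bimodules, where $\Delta$ and $\Delta'$ are free of finite rank over a Laurent ring $B$. Then $I$ is an affine cell ideal with cell module $\Delta$.*

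*Proof.* Compute a product $(x\otimes x')(y\otimes y')$ using first the left action and then the right action. Comparing the results gives a $B$-bilinear form $\psi:\Delta'\times\Delta\to B$ with
$$(x\otimes x')y=x\,\psi(x',y).$$
Since $I_{\mathbb Q}$ is idempotent, we have $\sum\psi(x_i',y_i)=1$ for some $x_i'\in\Delta'_{\mathbb Q}$ and $y_i\in\Delta_{\mathbb Q}$.

Every $f\in\operatorname{End}_A(\Delta)$ then satisfies $f(x)=x\sum\psi(x_i',f(y_i))$. By freeness, $\operatorname{End}_A(\Delta)=B$. Likewise $\operatorname{End}_A(\Delta')=B$. Hence $B$ is also the ring of bimodule endomorphisms of $I$.

Conjugation by $\tau$ therefore induces an automorphism $\beta$ of $B$. For a maximal ideal $\mathfrak n$ of $B_{\mathbb Q}$, let $L$ be the quotient of $\Delta_{\mathbb Q}/\Delta_{\mathbb Q}\mathfrak n$ by the radical of $\psi$. This is a simple module on which $I$ acts nontrivially. For $b\in B$ and $a\in I$, the element $ba$ acts on $L$ as $b(\mathfrak n)a$. Since $\tau(a)$ acts as the adjoint of $a$, we obtain $\beta(b)(\mathfrak n)=b(\mathfrak n)$. This holds for all $\mathfrak n$, so $\tau$ is $B$-linear on $I$.

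Applying $\tau$ now shows that $(\Delta')^\tau$ is a summand of a finite sum of copies of $\Delta$. It is therefore $\Delta\otimes_BN$ for a finitely generated projective $B$-module $N$. The module $N$ is free, and has rank one because $\operatorname{End}_A(\Delta')=B$. So we may take $\Delta'=\Delta^\tau$.

The composite of $\tau$ with the exchange of factors is a bimodule automorphism. It is thus an element of $B$ with square $1$, so it equals $\pm1$. Choose $x\in\Delta_{\mathbb Q}$ with nonzero image in $L$ and with $\psi(x,-)\neq0$ modulo $\mathfrak n$. Then $x\otimes x$ acts on $L$ with rank one. If the sign were $-1$, this operator would be skew-adjoint for a symmetric form, and would have even rank. So the sign is $+1$. ∎

### 6.3. Affine cellularity of Hecke algebras

Fix a symmetric matrix $w\in GL_n(\mathfrak o)$ and put $\tau(g)=w\,{}^tg\,w^{-1}$. Every principal congruence subgroup is $\tau$-stable. The pro-$p$ Iwahori subgroup is $\tau$-stable when $w$ is the antidiagonal permutation matrix.

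**Theorem 6.4.** *Let $K$ be a $\tau$-stable open pro-$p$ subgroup of $GL_n(F)$, and let $\Bbbk$ be any commutative $\overline{\mathbb Z}[1/p]$-algebra. Then $\mathcal H_\Bbbk(GL_n(F),K)$ is affine cellular with respect to $\tau$.*

*The cells are indexed by the multipartitions $\boldsymbol\lambda=(\lambda^\rho)_{\rho\in\mathcal I}$ with $\sum d_\rho|\lambda^\rho|=n$ and $\mathbf\Delta_{\boldsymbol\lambda}^K\ne0$. The cell algebras are $B_{\boldsymbol\lambda}\otimes\Bbbk$, and the cell modules are $\mathbf\Delta_{\boldsymbol\lambda}^K\otimes\Bbbk$.*

*Proof.* By base change, we may assume that $\Bbbk=R$. Keep the notation of §5.3.

Since $U_{\mathfrak s}$ and $U'_{\mathfrak s}$ are projective, the chains in the algebras $S_{\mathfrak s}$ refine the filtration of Theorem 5.3. We obtain a chain of ideals $J_j$ of $A$ with layers
$$\mathbf\Delta_{\boldsymbol\lambda}^K\otimes_{B_{\boldsymbol\lambda}}\bigl(C'_{\boldsymbol\lambda}\otimes_{S_{\mathfrak s}}U'_{\mathfrak s}\bigr).\tag{6.1}$$
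Both factors are finitely generated projective over $B_{\boldsymbol\lambda}$, hence free. In particular, each $J_j$ is saturated in $A$.

Suppose first that $K$ is a principal congruence subgroup. Then each nonzero $P^{\mathfrak s}$ is a progenerator of its block [Be]. So $(U_{\mathfrak s})_{\mathbb Q}$ and $(U'_{\mathfrak s})_{\mathbb Q}$ define a Morita equivalence between $A^{\mathfrak s}$ and $(S_{\mathfrak s})_{\mathbb Q}$. It follows that every $(J_j)_{\mathbb Q}$ is idempotent.

By the theorem of Gelfand and Kazhdan, in the form proved by Roche and Spallone [RS], every irreducible complex representation of $GL_n(F)$ has a nondegenerate symmetric form satisfying $(gx,y)=(x,{}^tgy)$. The form $(x,w^{-1}y)$ is also symmetric, and its adjoint involution is $\tau$. Restricting to $K$-invariants and descending to $\overline{\mathbb Q}$ verifies the hypothesis on simple modules in Lemma 6.3. It also shows that $\tau$ fixes every maximal ideal of $A_{\mathbb Q}$.

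The algebra $A_{\mathbb Q}$ is finite over its finitely generated centre, so each of its quotients has nilpotent Jacobson radical. Hence an idempotent ideal is determined by the maximal ideals containing it. Thus $(J_j)_{\mathbb Q}$ is $\tau$-stable, and so is $J_j$ by saturation. Lemma 6.3, applied to $A/J_{j-1}$, shows that each layer is an affine cell ideal.

A general $K$ contains a principal congruence subgroup. Its Hecke algebra is obtained by truncating at the $\tau$-fixed idempotent $e_K$. This replaces each cell module $\Delta$ by $e_K\Delta$, which is projective and hence free over its cell algebra. The nonzero layers therefore remain affine cell ideals.

It remains to split the chain $\tau$-equivariantly. Each layer has an $R$-basis permuted by $\tau$, obtained from a $B$-basis of $\Delta$ and an $R$-basis of $B$. We lift these bases inductively, assuming that $J_{j-1}$ already has such a basis.

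For two basis elements exchanged by $\tau$, lift one and apply $\tau$ to the lift. For a fixed basis element, choose any lift $y$. Then $y-\tau y\in J_{j-1}$ is anti-invariant, so its coefficients at fixed basis elements vanish. Hence $y-\tau y=z-\tau z$ for some $z\in J_{j-1}$, and $y-z$ is a fixed lift. The spans of the lifted bases give the required decomposition. ∎

**Example 6.5.** Let $n=2$ and $K=1+\varpi M_2(\mathfrak o)$. The relevant classes are the $q-1$ tame characters $\chi_i$ and the $q(q-1)/2$ supercuspidal classes $\rho$ of depth zero. The cells are as follows.

| $\mathfrak s$ | Cell algebra | Rank of the cell module |
|---|---|---|
| $\rho$ | $R[t^{\pm1}]$ | $q-1$ |
| $\chi_i+\chi_j,\ i<j$ | $R[t_1^{\pm1},t_2^{\pm1}]$ | $q+1$ |
| $2\chi_i$ | $\Gamma^2R[t^{\pm1}]$ | $q+1$ |
| $2\chi_i$ | $R[t^{\pm1}]$ | $1$ |

For $q=2$ there are three cells. The orbit $O_\rho$ consists of the primitive cube roots of unity, so $c_\rho=3$. With $\delta=0$, Theorem 5.2 becomes the exact sequence
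$$0\to3\Pi_\rho\to W_2\to\Lambda_{2\chi_1}\to0.$$

### 6.4. Cell filtrations of projective representations

Any algebraically closed field $\Bbbk$ of characteristic different from $p$ admits a homomorphism from $R$. Fix one.

**Corollary 6.6.** *Every finitely generated projective smooth $\Bbbk GL_n(F)$-module $X$ has a finite filtration by cell representations, in which the number of factors labelled by $\boldsymbol\lambda$ is*
$$\operatorname{rank}_{B_{\boldsymbol\lambda}\otimes\Bbbk}\operatorname{Hom}(X,\mathbf\Delta_{\boldsymbol\lambda}\otimes\Bbbk).$$

*Proof.* Write $X=\Bbbk[G_n/K]^Ne$, where $K$ is a principal congruence subgroup and $e\in M_N(A\otimes\Bbbk)$ is an idempotent. Extend $\tau$ to matrices by transposition.

By Theorems 5.3 and 6.4, $R[G_n/K]$ has a bimodule filtration with $R$-flat layers
$$\mathbf\Delta_{\boldsymbol\lambda}\otimes_{B_{\boldsymbol\lambda}}(\mathbf\Delta_{\boldsymbol\lambda}^K)^\tau.$$
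Extend scalars to $\Bbbk$ and apply $e$. Put $\Delta=\mathbf\Delta_{\boldsymbol\lambda}^K\otimes\Bbbk$. The module $\tau(e)\Delta^N$ is projective, hence free, over $B_{\boldsymbol\lambda}\otimes\Bbbk$. So the layer of $X$ labelled by $\boldsymbol\lambda$ is a direct sum of $\operatorname{rank}\tau(e)\Delta^N$ copies of $\mathbf\Delta_{\boldsymbol\lambda}\otimes\Bbbk$. On the other hand, $\operatorname{Hom}(X,\mathbf\Delta_{\boldsymbol\lambda}\otimes\Bbbk)=e\Delta^N$.

By [KX, §3], every simple $A\otimes\Bbbk$-module is the quotient of a fibre of a cell module by the radical of its bilinear form. Since $\tau$ is trivial on the cell algebras, each simple module is self-dual with respect to $\tau$. Thus $e$ and $\tau(e)$ have the same rank on $L^N$ for every simple module $L$, and hence for every finite-dimensional module $L$. Taking $L$ to be a fibre of $\Delta$ proves the formula. ∎

## References

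[Ax] J. D. Axtell, *Cellularity of generalized Schur algebras via Cauchy decomposition*, arXiv preprint, 2020.

[Be] J. Bernstein, *Le "centre" de Bernstein*, in Représentations des groupes réductifs sur un corps local, Hermann, 1984.

[BZ] J. Bernstein and A. Zelevinsky, *Induced representations of reductive p-adic groups I*, Ann. Sci. École Norm. Sup. 10 (1977).

[Br] R. Berry, *Affine Hecke and Schur algebras of type A without a square root of q*, arXiv:2601.04008.

[BDK] J. Brundan, R. Dipper and A. Kleshchev, *Quantum linear groups and representations of $GL_n(\mathbb F_q)$*, Mem. Amer. Math. Soc. 149 (2001).

[BH] C. Bushnell and G. Henniart, *To an effective local Langlands correspondence*, Mem. Amer. Math. Soc. 231 (2014).

[BK1] C. Bushnell and P. Kutzko, *The admissible dual of GL(N) via compact open subgroups*, Princeton University Press, 1993.

[BK2] C. Bushnell and P. Kutzko, *Semisimple types in $GL_n$*, Compositio Math. 119 (1999).

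[CS] K. Y. Chan and G. Savin, *Bernstein–Zelevinsky derivatives: a Hecke algebra approach*, Int. Math. Res. Not. (2019).

[Cu] W. Cui, *Affine cellularity of affine q-Schur algebras*, Proc. Amer. Math. Soc. 144 (2016).

[Da] J.-F. Dat, *Finitude pour les représentations lisses de groupes p-adiques*, J. Inst. Math. Jussieu 8 (2009).

[DHKM] J.-F. Dat, D. Helm, R. Kurinczuk and G. Moss, *Local Langlands in families: the banal case*, arXiv:2406.09283.

[EH] M. Emerton and D. Helm, *The local Langlands correspondence for $GL_n$ in families*, Ann. Sci. École Norm. Sup. 47 (2014).

[FS] L. Fargues and P. Scholze, *Geometrization of the local Langlands correspondence*, arXiv:2102.13459.

[He] V. Heiermann, *Opérateurs d'entrelacement et algèbres de Hecke avec paramètres d'un groupe réductif p-adique: le cas des groupes classiques*, Selecta Math. 17 (2011).

[HM] D. Helm and G. Moss, *Converse theorems and the local Langlands correspondence in families*, Invent. Math. 214 (2018).

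[KX] S. Koenig and C. Xi, *Affine cellular algebras*, Adv. Math. 229 (2012).

[MS] A. Mínguez and V. Sécherre, *Représentations lisses modulo $\ell$ de $GL_m(D)$*, Duke Math. J. 163 (2014).

[RS] A. Roche and S. Spallone, *Signs, involutions and Jacquet modules*, arXiv:1204.4746.

[Sw] R. Swan, *Projective modules over Laurent polynomial rings*, Trans. Amer. Math. Soc. 237 (1978).

[V1] M.-F. Vignéras, *Représentations $\ell$-modulaires d'un groupe réductif p-adique avec $\ell\ne p$*, Birkhäuser, 1996.

[V2] M.-F. Vignéras, *Schur algebras of reductive p-adic groups I*, Duke Math. J. 116 (2003).
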